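\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[A Short Proof of the Direct Limit Formula]{A Short Proof of the Direct Limit Formula for Limit Hilbert-Kunz Multiplicity of Curves}
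\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Brenner, Li and Miller proved that the limit Hilbert-Kunz multiplicity of a graded ideal in the coordinate ring of a smooth projective curve can be computed from a single Frobenius power in each characteristic. We give a short proof of their theorem. After projecting the curve to a line, the colength of a Frobenius power becomes a signed sum of squares of splitting numbers, and these are controlled by their average and one lower bound. The argument improves the error term from $O(1/p)$ to the optimal $O(1/p^2)$, uniformly in the Frobenius power. It also reproves Trivedi's theorem that the limit exists for these rings.
\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert-Kunz multiplicity goes back to Kunz \cite{Ku} and Monsky \cite{Mo1}. For an ideal $I$ of finite colength in a $d$-dimensional local or graded ring $R$ of characteristic $p$, it is the number
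\[
\ehk(I,R)=\lim_{n\to\infty}\frac{\ell(R/I^{[p^n]})}{p^{nd}},
\]
whose existence is Monsky's theorem. When $R$ and $I$ are instead defined over $\Z$, with reductions $R_p$ and $I_p$, one can go on to form the \emph{limit Hilbert-Kunz multiplicity}
\[
\ehk^\infty(I,R)=\lim_{p\to\infty}\ehk(I_p,R_p),
\]
provided this second limit exists. For graded rings of dimension two, Trivedi \cite{Tr2} showed that it does. Her proof starts from the formula for $\ehk$ due to Brenner \cite{Br} and herself \cite{Tr1}, which involves the strong Harder-Narasimhan filtrations of Langer \cite{La}.

Brenner, Li and Miller \cite{BLM} asked whether the inner limit can be replaced by its $n$th term, for any fixed $n\geq1$, and proved that it can for smooth projective curves. They use Trivedi's comparison of the Harder-Narasimhan filtration of the syzygy bundle with those of its Frobenius pullbacks. They then divide the twists of a pullback into ranges and estimate sums of $h^0$ and $h^1$ over each range. The question was later answered in much greater generality by Trivedi \cite{Tr3} (for graded domains and $n\geq d-1$) and by Smirnov \cite{Sm}, who also reports an announcement by P\'erez, Tucker and Yao. The uniform convergence estimates of \cite{Tr3, Sm} compare the $n$th term with $\ehk(I_p,R_p)$, but do not show that either one converges as $p\to\infty$. To recover the formula of \cite{BLM} from them, one still needs the results of \cite{Br,Tr1,Tr2}.

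The purpose of this paper is to prove that formula directly. In the statement, $r_k$ and $\nu_k$ are the ranks and normalized slopes of the Harder-Narasimhan quotients of the syzygy bundle on $Y=\proj(R\otimes\Q)$; see Section~\ref{background}.

\medskip
\noindent{\bf Theorem~\ref{maintheorem}.}
\emph{Suppose that $R$ is a standard-graded domain, flat over $\Z$, and that $R_p$ is a geometrically normal domain of dimension two for almost all $p$. Suppose that $I$ is $R_+$-primary, with homogeneous generators $f_1,\dots,f_s$ of degrees $d_1,\dots,d_s$. Then, uniformly for $q=p^n$ with $n\geq1$,
\[
\frac{\ell(R_p/I_p^{[q]})}{q^2}
=\frac{\deg Y}{2}\left(\sum_{k=1}^t r_k\nu_k^2-\sum_{i=1}^s d_i^2\right)+O\left(\frac1{p^2}\right).
\]}

With $n$ fixed and error $O(1/p)$, this is \cite[Theorem 3.2]{BLM}. Since our bound is uniform in $n$, letting $n\to\infty$ identifies the main term with $\ehk^\infty(I,R)$, so \cite[Corollary 3.3]{BLM} follows without an appeal to \cite{Tr2}. The bound also settles the question in \cite[Example 3.4]{BLM} of whether the rate $1/p$ is optimal for curves: the optimal rate is $1/p^2$. For the maximal ideal of a plane curve, this rate of convergence of $\ehk$ is already visible in the formula of \cite{Tr1}. We have not found it stated in general.

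The proof pushes every bundle forward to $\PP^1$, where it splits into line bundles. The colength is then exactly a signed sum of squares of their suitably shifted degrees. For the Frobenius pullback of a semistable bundle, Riemann-Roch gives the average of these degrees, and a slope inequality bounds them on one side. Hence they all lie within $O(q/p)$ of the average. The deviations add up to zero, so they contribute only $O(q^2/p^2)$ to the sum of squares. No sum of cohomology dimensions has to be estimated, and we need no strong Harder-Narasimhan filtrations, refinement theorem or uniform convergence theorem.

Two of the ingredients are known ideas. The slope inequality is a weak form of one due to Shepherd-Barron \cite{SB} and Sun \cite{Su}, and it underlies \cite{Tr2} as well; we include its short proof. Reading a colength from the degrees of syzygies over a polynomial ring in two variables is the idea behind the syzygy gaps of Han and Monsky (see \cite{Mo2}). Our contribution is to apply that idea to an arbitrary curve through a projection, and to combine it with the averaging argument above.

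Section~\ref{background} fixes notation and lists the standard facts that we quote. Section~\ref{bundles} contains three lemmas on bundles, and Section~\ref{mainresult} deduces the theorem.

Our convention for asymptotics is as follows. We always write $q=p^n$ with $n\geq1$. The constants implied by $O(-)$ and by ``$p\gg0$'' may depend on $R$ and $f_1,\dots,f_s$, but never on $p$ or $n$.

\section{Preliminaries and Background}
\label{background}

{\bf Basic set-up}

Let $R$ and $I$ be as in the theorem. Put $R_p=R/pR$ and $I_p=IR_p$, and let $K$ be an algebraic closure of $\Z/p\Z$. For $p\gg0$ the ring $R\otimes K$ is a normal graded domain of dimension two. Thus $X=\proj(R\otimes K)$ is a smooth connected projective curve, and
\[
R\otimes K=\Gamma_*(\cO_X),\qquad\text{where}\quad
\Gamma_*(\cV)=\bigoplus_{m\in\Z}H^0(X,\cV(m)).
\]
After finitely many primes are inverted, $\proj R$ is a smooth projective family of curves with generic fiber $Y$. In particular, the genus $g$ of $X$ and the degree $\delta=\deg\cO_X(1)=\deg Y$ do not depend on $p$.

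The syzygy bundle $\cS$ on $\proj R$ is defined by the exact sequence
\[
0\lra\cS\lra\bigoplus_{i=1}^s\cO(-d_i)\xrightarrow{\,f_1,\dots,f_s\,}\cO\lra0.
\]
The sequence is locally split, so it stays exact under any pullback. We keep the same symbol for a bundle and its restrictions to fibers. Let $F$ be the absolute Frobenius of $X$, and write $\cV^q=(F^n)^*\cV$. Pulling back by $F^n$ replaces $f_i$ by $f_i^q$ and $d_i$ by $qd_i$. Applying $\Gamma_*$ therefore gives an exact sequence of graded modules
\begin{equation}\label{fourterm}
0\to\Gamma_*(\cS^q)\to\bigoplus_{i=1}^s\Gamma_*(\cO(-qd_i))\to\Gamma_*(\cO)\to(R_p/I_p^{[q]})\otimes K\to0.
\end{equation}

{\bf Harder-Narasimhan filtrations}

The \emph{slope} and \emph{normalized slope} of a bundle $\cV$ are
\[
\mu(\cV)=\frac{\deg\cV}{\rank\cV},\qquad \nu(\cV)=-\frac{\mu(\cV)}{\delta}.
\]
Thus $\nu(\cO(-d))=d$ and $\nu(\cV^q)=q\nu(\cV)$. The Harder-Narasimhan (HN) filtration of $\cV$ is the unique filtration by subbundles whose successive quotients are semistable with strictly decreasing slopes. The first and last of these slopes are denoted by $\mu_{\max}(\cV)$ and $\mu_{\min}(\cV)$. We use the following standard facts.
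\begin{enumerate}
\item[(a)] Every nonzero subsheaf of $\cV$ has slope at most $\mu_{\max}(\cV)$. If $\mu_{\min}(\cV)>\mu_{\max}(\cW)$, then $\Hom(\cV,\cW)=0$. The HN filtration commutes with extension of the ground field \cite[Section 1.3]{HL}.
\item[(b)] For a bundle on a smooth projective family of curves over a Noetherian base, semistability on the geometric fiber is an open condition on the base (\cite{Ma}, \cite[Proposition 2.3.1]{HL}).
\end{enumerate}

Let $0=\cS_0\subset\dots\subset\cS_t=\cS$ be the HN filtration of $\cS$ on $Y$, and set
\[
\cE_k=\cS_k/\cS_{k-1},\qquad r_k=\rank\cE_k,\qquad \nu_k=\nu(\cE_k),
\]
so that $\nu_1<\dots<\nu_t$. Away from finitely many primes, this filtration extends over $\proj R$ with locally free quotients. Ranks and degrees are constant in the family. By (a) and (b), for $p\gg0$ the bundle $\cE_k$ on $X$ is therefore semistable of rank $r_k$ and normalized slope $\nu_k$.

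\medskip
{\bf Splitting numbers}

Choose two linear forms with no common zero on $X$. They define a finite map $\pi\colon X\to\PP^1_K$ of degree $\delta$ with $\pi^*\cO(1)=\cO_X(1)$. Every bundle on $\PP^1$ is a sum of line bundles \cite[Exercise V.2.6]{Ha}. So for $\cV$ of rank $r$ on $X$ we can write
\[
\pi_*\cV\cong\bigoplus_{j=1}^{r\delta}\cO_{\PP^1}(-a_j).
\]
We call $a_1,\dots,a_{r\delta}$ the \emph{splitting numbers} of $\cV$. By the projection formula,
\begin{equation}\label{series}
\sum_{m\in\Z}h^0(X,\cV(m))\,z^m=\frac{\sum_j z^{a_j}}{(1-z)^2}.
\end{equation}
By Riemann-Roch, the equality $\chi(\pi_*\cV)=\chi(\cV)$ reads $\sum_j(1-a_j)=\deg\cV+r(1-g)$. Equivalently,
\begin{equation}\label{average}
\frac1{r\delta}\sum_j a_j=\nu(\cV)+c,\qquad\text{where}\quad c=1+\frac{g-1}{\delta}\geq0.
\end{equation}
The invariant that we shall track is
\[
Q(\cV)=\sum_j(a_j-c)^2.
\]

\section{Asymptotic Lemmas for Bundles}
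\label{bundles}

We begin with the slope inequality. The argument is that of \cite{SB,Su}, with cruder constants, and it is iterated as in \cite{Tr2}.

\begin{lemma}\label{slope}
Every bundle $\cV$ of rank $r$ on $X$ satisfies
\[
\mu_{\max}(\cV^q)\leq q\,\mu_{\max}(\cV)+4gr\,\frac qp.
\]
\end{lemma}

\begin{proof}
It is enough to prove
\begin{equation}\label{onestep}
\mu_{\max}(F^*\cV)\leq p\,\mu_{\max}(\cV)+2gr,
\end{equation}
since $n$ applications of this give the error $2gr(1+p+\dots+p^{n-1})\leq4grq/p$.

Let $\cW$ be the first nonzero term of the HN filtration of $F^*\cV$ after which the slope of the quotients drops by more than $2g$. If there is no such drop, let $\cW=F^*\cV$. There are fewer than $r$ earlier drops, so
\[
\mu(\cW)\geq\mu_{\min}(\cW)\geq\mu_{\max}(F^*\cV)-2gr.
\]
Thus \eqref{onestep} will follow once we show that $\cW=F^*\cU$ for a subbundle $\cU\subseteq\cV$, because then $\mu(\cW)=p\mu(\cU)\leq p\,\mu_{\max}(\cV)$.

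The bundle $F^*\cV$ carries the connection $\nabla(v\otimes f)=v\otimes df$. By the Leibniz rule, the induced map $\cW\to(F^*\cV/\cW)\otimes\omega_X$ is $\cO_X$-linear. It is zero by (a), the choice of $\cW$, and the inequality $\deg\omega_X<2g$. So $\nabla$ preserves $\cW$.

It remains to carry out Cartier descent, which is elementary here. Let $L$ be the function field of $X$. A basis $v_1,\dots,v_r$ of the generic fiber of $\cV$ identifies that of $F^*\cV$ with $L^r$, on which $\nabla$ differentiates each coordinate. Take the reduced row echelon basis of the generic fiber of $\cW$. The differential of a row lies in $\cW\otimes\omega_X$ and vanishes in every pivot position, so it is zero. Since the kernel of $d$ on $L$ consists of the $p$th powers, each row has the form $(u_1^p,\dots,u_r^p)$. The corresponding vectors $\sum u_iv_i$ span the generic fiber of a subbundle $\cU\subseteq\cV$. The subbundles $F^*\cU$ and $\cW$ agree generically, hence are equal.
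\end{proof}

This gives a lower bound for splitting numbers. Because their average is known, an upper bound follows.

\begin{lemma}\label{semistable}
Let $\cE$ be a semistable bundle on $X$ of rank $r$ and normalized slope $\nu$. Write the splitting numbers of $\cE^q$ as $a_j=c+q\nu+b_j$. Then
\[
|b_j|\leq r\delta(c+4gr)\,\frac qp
\qquad\text{and}\qquad
Q(\cE^q)=\delta r\nu^2q^2+\sum_jb_j^2.
\]
\end{lemma}

\begin{proof}
By \eqref{average} we have $\sum_jb_j=0$. Expanding $\sum_j(q\nu+b_j)^2$ now gives the formula for $Q(\cE^q)$.

By \eqref{series} the bundle $\cE^q(a_j)$ has a nonzero section, so $\cO(-a_j)$ is a subsheaf of $\cE^q$. Since $\mu_{\max}(\cE)=-\nu\delta$, Lemma~\ref{slope} yields $-a_j\delta\leq-q\nu\delta+4grq/p$. As $q/p\geq1$ and $\delta\geq1$, it follows that
\[
b_j\geq-(c+4gr)\,\frac qp\qquad\text{for all }j.
\]
Each $b_j$ is the negative of the sum of the other $r\delta-1$, which gives the upper bound.
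\end{proof}

Next we pass from semistable bundles to the syzygy bundle.

\begin{lemma}\label{additive}
For $p\gg0$ one has $Q(\cS^q)=\sum_{k=1}^tQ(\cE_k^q)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{semistable}, the splitting numbers of $\cE_k^q$ are $c+q(\nu_k+O(1/p))$, and $\nu_1<\dots<\nu_t$ are independent of $p$. So for $p\gg0$ and $i<k$, every splitting number $a$ of $\cE_i^q$ is smaller than every splitting number $a'$ of $\cE_k^q$. For such a pair,
\[
\Ext^1_{\PP^1}(\cO(-a'),\cO(-a))=H^1(\PP^1,\cO(a'-a))=0.
\]
The functors $F^*$ and $\pi_*$ are exact, so we have exact sequences
\[
0\lra\pi_*(\cS_{k-1}^q)\lra\pi_*(\cS_k^q)\lra\pi_*(\cE_k^q)\lra0.
\]
By induction on $k$ they all split. Hence $\pi_*(\cS^q)\cong\bigoplus_k\pi_*(\cE_k^q)$.
\end{proof}

\section{Main Result}
\label{mainresult}

The last ingredient is an exact formula for the colength.

\begin{lemma}\label{colength}
For $p\gg0$ one has
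\[
2\,\ell(R_p/I_p^{[q]})=Q(\cS^q)-\sum_{i=1}^sQ(\cO(-qd_i))+Q(\cO).
\]
\end{lemma}

\begin{proof}
The Hilbert series $H(z)$ of $R_p/I_p^{[q]}$ is a polynomial, and $H(1)$ is the colength. By \eqref{fourterm} and \eqref{series},
\[
z^{-c}(1-z)^2H(z)=\sum\pm z^{a-c},
\]
where $a$ runs over the splitting numbers of $\cS^q$ and $\cO$ with the sign $+$, and over those of the $\cO(-qd_i)$ with the sign $-$. Put $z=\exp(u)$. The coefficient of $u^2$ is $H(1)$ on the left and $\frac12\sum\pm(a-c)^2$ on the right.
\end{proof}

\begin{theorem}\label{maintheorem}
Suppose that $R$ is a standard-graded domain, flat over $\Z$, and that $R_p$ is a geometrically normal domain of dimension two for almost all $p$. Suppose that $I$ is $R_+$-primary, with homogeneous generators $f_1,\dots,f_s$ of degrees $d_1,\dots,d_s$. With $r_k$ and $\nu_k$ as in Section~\ref{background}, put
\[
\Lambda=\frac{\deg Y}{2}\left(\sum_{k=1}^t r_k\nu_k^2-\sum_{i=1}^s d_i^2\right).
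\]
Then there are constants $C$ and $p_0$ such that, for all primes $p\geq p_0$ and all $q=p^n$ with $n\geq1$,
\[
\left|\frac{\ell(R_p/I_p^{[q]})}{q^2}-\Lambda\right|\leq\frac C{p^2}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{semistable} to the semistable bundles $\cE_k$, $\cO(-d_i)$ and $\cO$, whose normalized slopes are $\nu_k$, $d_i$ and $0$. Together with Lemma~\ref{additive}, this gives
\begin{align*}
Q(\cS^q)&=\delta q^2\sum_kr_k\nu_k^2+O(q^2/p^2),\\
Q(\cO(-qd_i))&=\delta q^2d_i^2+O(q^2/p^2),\\
Q(\cO)&=O(q^2/p^2).
\end{align*}
Substitute these into Lemma~\ref{colength} and divide by $2q^2$.
\end{proof}

\begin{cor}\label{maincorollary}
Under the same hypotheses, $\ehk^\infty(I,R)$ exists and equals $\Lambda$. Moreover,
\[
\ehk(I_p,R_p)=\ehk^\infty(I,R)+O\left(\frac1{p^2}\right)
\]
and, for every $n\geq1$,
\[
\frac{\ell(R_p/I_p^{[p^n]})}{p^{2n}}=\ehk^\infty(I,R)+O\left(\frac1{p^2}\right).
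\]
\end{cor}

\begin{proof}
Letting $n\to\infty$ in Theorem~\ref{maintheorem} gives $|\ehk(I_p,R_p)-\Lambda|\leq C/p^2$ for $p\geq p_0$. Hence $\ehk^\infty(I,R)=\Lambda$, and both estimates follow.
\end{proof}

We close by showing that the exponent $2$ cannot be improved, either for $n=1$ or for the Hilbert-Kunz multiplicity.

\begin{example}
Let $R=\Z[u^2,uv,v^2]$, with the three generators in degree one, and let $I=R_+$. A basis of $R_p/I_p^{[q]}$ consists of the monomials $u^av^b$ with $a+b$ even, $a,b<2q$ and $\min(a,b)<q$. For odd $q$ there are $(3q^2-1)/2$ of them. Thus $\ehk^\infty(I,R)=3/2$, while for odd $p$
\[
\frac{\ell(R_p/I_p^{[p]})}{p^2}=\frac32-\frac1{2p^2}.
\]
Now let $R=\Z[x,y,z]/(x^4+y^4+z^4)$ and $I=R_+$. By \cite{Mo3}, as quoted in \cite[Example 3.4]{BLM}, the value of $\ehk(I_p,R_p)$ is $3$ for $p\equiv\pm1\pmod 8$ and $3+1/p^2$ for $p\equiv\pm3\pmod 8$.
\end{example}

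\end{document}
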